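\documentclass[12pt, a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\KW}{\mathcal{K}_W}
\newcommand{\UW}{\mathcal{U}_W}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the surjectivity of $\dbar$ and $\Delta$]
{A short proof of the surjectivity theorem for the Cauchy-Riemann and Laplace
operators on weighted spaces of smooth functions}
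\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{\emph{Primary.} 35A01, 46E10. \emph{Secondary.} 30E20, 35J05.}
\keywords{Cauchy-Riemann operator; Laplace operator; generalized strips;
weight function systems; weighted Cauchy transform}

\begin{document}

\begin{abstract}
Debrouwere, Van Boxstael, and Vindas determined when the Cauchy-Riemann and
Laplace operators are surjective on weighted spaces of rapidly decreasing smooth
functions on generalized strips. We give a short proof of their theorem in which
the Cauchy-Riemann equation is solved by one explicit integral. It needs no
approximation theorem and no theory of Fr\'echet spaces, and it shows that one
of the two standing hypotheses on the weights is superfluous.
\end{abstract}

\maketitle

\section{Introduction}

The classical way to solve the equation $\dbar f=g$ on an open set
$X\subseteq\C$, where $\dbar=\frac12(\partial_x+i\partial_y)$, has two steps.
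One solves it on each member of an exhaustion of $X$ by a Cauchy transform, and
one then corrects these partial solutions with Runge's theorem to make them
converge \cite[Theorem 1.4.4]{Hormander}. This is the Mittag-Leffler procedure.

If $f$ and $g$ must satisfy a sequence of weighted estimates, both steps need
weighted counterparts, and the second one becomes the main difficulty. Kruse
\cite{Kruse} obtained sufficient conditions for solvability along these lines,
using $L^2$-estimates and the Hahn-Banach theorem. Debrouwere, Van Boxstael, and
Vindas \cite[Theorem 3.1]{DVV} then found a necessary and sufficient condition
for the surjectivity of $\dbar$ and of $\Delta=\partial_x^2+\partial_y^2$ on the
spaces $\KW(X)$, where $X$ is a generalized strip and $W$ is a weight function
system. See \cite{DVB} for the vector-valued problem.

In this paper, we prove the theorem of \cite{DVV} without the Mittag-Leffler
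procedure. The general statement is Theorem \ref{main}. For the horizontal
strips $T_h=\R+i(-h,h)$ and a single weight, it reads as follows.

\begin{theorem}\label{sample}
Let $0<h\le\infty$ and let $w\colon[0,\infty)\to[0,\infty)$ be non-decreasing
and unbounded. Denote by $\mathcal{K}_{(w)}(T_h)$ the space of smooth functions
on $T_h$ whose partial derivatives of every order $\ge0$ are
$O(e^{-w(N|\re z|)})$ on $\overline{T_{h'}}$ for all $N\ge1$ and $0<h'<h$. The
following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\dbar$ maps $\mathcal{K}_{(w)}(T_h)$ onto itself.
\item $\Delta$ maps $\mathcal{K}_{(w)}(T_h)$ onto itself.
\item $\int_0^\infty w(t)e^{-\mu t}\dd t<\infty$ for every $\mu>0$.
\item $\mathcal{K}_{(w)}(T_h)$ contains a non-zero holomorphic function.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.1]{DVV} it is also assumed that $e^{w(t)-w(Ct)}$ is
integrable for some $C>1$. We need neither this assumption nor its general form,
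the condition $(N)$.

The only earlier proof known to us is that of \cite{DVV}. There, sufficiency
rests on a weighted Runge theorem, proved by means of smooth contours, Riemann
sums, and pole pushing, on the abstract Mittag-Leffler lemma, and on holomorphic
majorants constructed in \cite{DV}. Necessity uses the open mapping theorem,
unique continuation, and a lemma from \cite{DV} on logarithmic integrals. We
replace the whole sufficiency argument by the formula
\begin{equation}\label{formula}
f(z)=\frac1\pi\int_X g(\zeta)\,
\frac{P(z-\zeta)\,E\bigl(\lambda(\zeta)(z-\zeta)\bigr)}{z-\zeta}\dd\sigma(\zeta),
\end{equation}
where $\sigma$ is Lebesgue measure, $\lambda$ is a real step function, and $P$
and $E$ are explicit entire functions with $P(0)=E(0)=1$. The factor $P$
preserves the decay of $g$ at infinity. The factor $E$ absorbs the growth of $g$
at the boundary. It can do so because it is small away from a vertical ray,
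while the outward vertical ray from a point near the boundary stays away from
any given smaller strip. For necessity, we solve one $\dbar$-equation and apply
the maximum principle on a rectangle.

The ingredients of \eqref{formula} are not new. A kernel of the form
$P(z)/(\pi z)$ is used in \cite{DVV} to solve the equation on a smaller strip,
and weight factors in $\dbar$-kernels are a standard device \cite{BA}. Our $P$
is a double exponential, as in the Phragm\'en-Lindel\"of method \cite{PL};
\'Sliwa \cite[Lemma 2.1]{Sliwa} uses such factors for weighted approximation on
horizontal strips. The function $E$ is Newman's \cite{Newman}, rotated and
normalized. The idea of damping a fundamental solution by an entire function of
Mittag-Leffler type with a large parameter comes from Carleman formulas; see for
instance \cite{Yarmukhamedov}. For horizontal strips and for the plane, the
criterion for the existence of non-zero holomorphic functions of given decay is
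due to Debrouwere and Vindas \cite{DV}. What we add is the observation that, if
the parameter in $E$ is allowed to depend on $\zeta$ and $g$, no approximation
step is left to be done.

Section \ref{prelim} contains the definitions and two elementary lemmas, and
Section \ref{statement} the statement of the theorem. We justify \eqref{formula}
in Section \ref{transform} and complete the proof in Section \ref{proof}, where
we also treat the whole plane.

\section{Preliminaries}\label{prelim}

We recall the setting of \cite{DVV} and prove the few facts about it that we
need. Throughout, $z=x+iy$ and $\zeta=\xi+i\eta$, the indices $j,k,m,n,M,N$ are
positive integers, $B(0,r)$ is an open disc, and $\mathcal{D}(U)$ is the space
of smooth functions with compact support in $U$.

\subsection{Generalized strips}

\begin{definition}
Let $\mathcal{F}(\R)$ be the set of bounded uniformly continuous real functions
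on $\R$ with positive infimum. The \emph{generalized strip} determined by
$F,G\in\mathcal{F}(\R)$ is
\[
T^{F,G}=\{z\in\C\mid -G(x)<y<F(x)\}.
\]
\end{definition}

We fix $F,G\in\mathcal{F}(\R)$, write $X=T^{F,G}$, and exhaust $X$ by the sets
\[
S_0=\emptyset,\qquad S_n=\overline{T^{a_nF,a_nG}},\qquad a_n=\frac{n}{n+1}.
\]
The next lemma, a variant of \cite[Lemma 2.2]{DVV}, is our only use of uniform
continuity.

\begin{lemma}\label{separation}
For every $k$ there is $r>0$ such that, whenever $z\in S_k$ and
$\zeta\in\C\setminus S_{k+1}$,
\[
|x-\xi|\ge r\qquad\text{or}\qquad(\eta-y)\sgn\eta\ge r.
\]
In particular, $S_k+B(0,r)\subseteq S_{k+1}$.
\end{lemma}

\begin{proof}
Put $d=\frac12(a_{k+1}-a_k)\min\{\inf F,\inf G\}$. Take $r\in(0,d]$ such that
$F$ and $G$ oscillate by at most $d$ on intervals of length $r$. Suppose that
$|x-\xi|<r$. We have $\eta\ne0$ because $\R\subseteq S_{k+1}$. If $\eta>0$, then
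\[
\eta-y>a_{k+1}F(\xi)-a_kF(x)\ge(a_{k+1}-a_k)F(\xi)-d\ge d\ge r.
\]
If $\eta<0$, the same computation with $G$ gives $y-\eta>r$.
\end{proof}

\subsection{Weight function systems}

\begin{definition}
A \emph{weight function system} is a sequence $W=(w_N)_{N\ge1}$ of
non-decreasing unbounded functions $[0,\infty)\to[0,\infty)$ with
$w_1\le w_2\le\cdots$. We extend each $w_N$ to $\C$ by $w_N(z)=w_N(|x|)$.
\end{definition}

Three conditions on $W$ occur in \cite{DVV}:
\begin{enumerate}
\item[$(\alpha)$] For every $N$ there are $M>N$ and $A>1$ with
$w_N(2t)\le w_M(t)+\log A$ for all $t\ge0$.
\item[$(\epsilon)_0$] $\int_0^\infty w_N(t)e^{-\mu t}\dd t<\infty$ for every $N$
and every $\mu>0$.
\item[$(N)$] For every $N$ there is $M>N$ with
$\int_0^\infty e^{w_N(t)-w_M(t)}\dd t<\infty$.
\end{enumerate}

Since $|x|\le2\max\{|\xi|,|x-\xi|\}$ and the weights are non-negative,
$(\alpha)$ provides, for every $k$, numbers $m>k$ and $A>1$ such that
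\begin{equation}\label{subadditive}
e^{w_k(z)}\le A\,e^{w_n(\zeta)}e^{w_n(z-\zeta)},\qquad z,\zeta\in\C,\ n\ge m.
\end{equation}
Moreover, $(\epsilon)_0$ is equivalent to
\begin{equation}\label{growth}
w_N(t)=O(e^{\mu t})\quad\text{as }t\to\infty,\qquad
\text{for every $N$ and every $\mu>0$}.
\end{equation}
Indeed, $w_N(t)e^{-\mu t}\le\mu\int_t^\infty w_N(s)e^{-\mu s}\dd s$ by
monotonicity. For the converse, use \eqref{growth} with $\mu/2$ in place of
$\mu$.

\subsection{Weighted spaces of smooth and holomorphic functions}

\begin{definition}
The space $\KW(X)$ consists of those $f\in C^\infty(X)$ for which
$e^{w_N}f^{(\beta)}$ is bounded on $\overline{T^{aF,aG}}$ for every $N$, every
multi-index $\beta$, and every $a\in(0,1)$. Its holomorphic elements form the
space $\UW(X)$.
\end{definition}

For any function $f$ on $X$, put
\[
\|f\|_n=\sup_{z\in S_n}e^{w_n(z)}|f(z)|.
\]
Thus a smooth $f$ lies in $\KW(X)$ exactly when $\|f^{(\beta)}\|_n<\infty$ for
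all $n$ and $\beta$.

Apart from textbook facts about holomorphic functions and distributions, we only
use the Cauchy-Pompeiu formula $\dbar(1/(\pi z))=\delta$, where $\delta$ is the
Dirac measure at $0$ \cite[Theorem 1.2.1]{Hormander}. By the product rule,
\begin{equation}\label{pompeiu}
\dbar\Bigl(\frac{\psi}{\pi z}\Bigr)=\psi(0)\,\delta+\frac{\dbar\psi}{\pi z},
\qquad\psi\in C^\infty(\C).
\end{equation}
The usual parametrix argument now shows that the derivatives of a solution of
$\dbar f=g$ need no separate attention.

\begin{lemma}\label{regularity}
Let $W$ satisfy $(\alpha)$ and let $g\in\KW(X)$. Suppose that $f$ is measurable,
that $\|f\|_n<\infty$ for all $n$, and that $\dbar f=g$ in the sense of
distributions on $X$. Then $f$ agrees almost everywhere with an element of
$\KW(X)$.
\end{lemma}

\begin{proof}
Fix $k$, and take $r$ from Lemma \ref{separation} and $m,A$ from
\eqref{subadditive}. Let $\chi\in\mathcal{D}(B(0,r))$ be equal to $1$ near $0$,
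and put $\Gamma=\chi/(\pi z)\in L^1(\C)$. By \eqref{pompeiu},
$\dbar\Gamma=\delta+\rho$ with $\rho\in\mathcal{D}(B(0,r))$. Therefore
\[
f=g*\Gamma-f*\rho
\]
almost everywhere on the open set $\{z\mid z-\supp\chi\subseteq X\}$, which
contains $S_k$. The right-hand side is smooth. As $k$ is arbitrary, $f$ has a
smooth representative $f_0$ on $X$. On $S_k$ we have
$f_0^{(\beta)}=g^{(\beta)}*\Gamma-f*\rho^{(\beta)}$, so \eqref{subadditive} gives
\[
\|f_0^{(\beta)}\|_k\le Ae^{w_m(r)}
\bigl(\|g^{(\beta)}\|_m\|\Gamma\|_{L^1}+\|f\|_m\|\rho^{(\beta)}\|_{L^1}\bigr)
<\infty.\qedhere
\]
\end{proof}

\section{The surjectivity theorem for $\dbar$ and $\Delta$ on $\KW(T^{F,G})$}
\label{statement}

The following is \cite[Theorem 3.1]{DVV} with the hypothesis $(N)$ removed.

\begin{theorem}\label{main}
For $F,G\in\mathcal{F}(\R)$ and a weight function system $W$ satisfying
$(\alpha)$, the following are equivalent:
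\begin{enumerate}[label=(\roman*)]
\item $\dbar$ maps $\KW(T^{F,G})$ onto itself.
\item $\Delta$ maps $\KW(T^{F,G})$ onto itself.
\item $W$ satisfies $(\epsilon)_0$.
\item $\UW(T^{F,G})\ne\{0\}$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $w$ be as in Theorem \ref{sample}. The system $W=(w(N\,\cdot))_{N\ge1}$
satisfies $(\alpha)$ with $M=2N$, and a change of variables turns $(\epsilon)_0$
into condition $(iii)$ of that theorem. Taking $F=G=h$, we obtain Theorem
\ref{sample} for finite $h$. For $w(t)=\log(1+t)$ this system satisfies
$(\epsilon)_0$ but not $(N)$, so here we get surjectivity in a case not covered
by \cite{DVV}.
\end{example}

\begin{remark}\label{plane}
Define $\KW(\C)$ and $\UW(\C)$ by the conditions $\|f^{(\beta)}\|_n<\infty$,
now with $S_n=\overline{T_n}$. Theorem \ref{main} remains true with $\C$ in
place of $T^{F,G}$, and this gives Theorem \ref{sample} for $h=\infty$. Under
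$(N)$, this version is stated in \cite[Remark 3.8]{DVV}. We prove it at the end
of Section \ref{proof}.
\end{remark}

\section{A weighted version of the Cauchy transform}\label{transform}

In this section, $W$ satisfies $(\alpha)$ and $(\epsilon)_0$. Let
$H=\sup F+\sup G$, and define the entire functions
\[
P(z)=\exp\bigl(1-\cosh(z/H)\bigr),\qquad
E(z)=c\int_0^\infty e^{-izt}\,t^{-t}\dd t,
\]
where $1/c=\int_0^\infty t^{-t}\dd t$. Then $P(0)=E(0)=1$, and $c\le1$ because
$t^{-t}\ge1$ on $(0,1)$.

Let $H_n=\sup\{|y-\eta|\mid z,\zeta\in S_n\}\le H$ be the height of $S_n$. For
$|y|\le H$,
\[
\re\cosh(z/H)=\cosh(x/H)\cos(y/H)\ge\tfrac14e^{|x|/H},
\]
whereas $w_n(z)=O(e^{|x|/(2H)})$ by \eqref{growth}. Hence
$e^{w_n(z)}P(z)=O(e^{-|x|})$ on $T_H$. Since $1/|z|$ is locally integrable,
\begin{equation}\label{In}
I_n:=\int_{T_{H_n}}e^{w_n(z)}\frac{|P(z)|}{\pi|z|}\dd\sigma(z)<\infty
\qquad\text{for all }n.
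\end{equation}
From here on we use only that $P$ is entire, that $P(0)=1$, and that \eqref{In}
holds.

\begin{theorem}\label{solution}
Given $g\in\KW(X)$, put
\[
\lambda_n=2^n\bigl(1+I_n\|g\|_n\bigr),\qquad
\lambda(\zeta)=\lambda_n\sgn\eta\quad\text{for }\zeta\in S_n\setminus S_{n-1}.
\]
Then the integral \eqref{formula} converges absolutely for every $z\in X$. It
defines a measurable function $f$ such that $\|f\|_k<\infty$ for all $k$ and
$\dbar f=g$ in the sense of distributions.
\end{theorem}

We need two bounds for $E$. The rotation of the contour in their proof is
Newman's argument \cite{Newman}.

\begin{lemma}\label{newman}
The function $E$ is bounded on every horizontal strip. Moreover, for $s\ge\pi$,
\[
|E(z)|\le\frac2s\qquad\text{if }|x|\ge s\text{ or }y\le-s.
\]
\end{lemma}

\begin{proof}
We have $|E(z)|\le\int_0^\infty e^{yt}t^{-t}\dd t$, which proves the first
assertion. It also settles the case $y\le-s$, since $t^{-t}\le e^{1/e}<2$. As
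$E(-\overline z)=\overline{E(z)}$, only the case $x\ge s$ remains.

The integrand $\exp(-izt-t\log t)$ is holomorphic in
$t\in\C\setminus(-\infty,0]$ and bounded near $0$. At $t=Re^{-i\theta}$, with
$0\le\theta\le\pi/2$, its modulus is
\[
\exp\bigl(-R\,[(\log R-y)\cos\theta+(x-\theta)\sin\theta]\bigr).
\]
Here $x-\theta\ge s/2>1$, so the modulus is at most $e^{-R}$ once
$\log R\ge y+1$. By Cauchy's theorem, we may therefore integrate along the ray
$\theta=\pi/2$ instead of $\theta=0$. This gives
$|E(z)|\le\int_0^\infty e^{-Rs/2}\dd R=2/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solution}]
Fix $k$. Take $r$ from Lemma \ref{separation} and $m>k$, $A$ from
\eqref{subadditive}, increasing $m$ so that $2^mr\ge\pi$. Let $z\in S_k$. By
\eqref{subadditive} and \eqref{In},
\begin{equation}\label{withoutE}
e^{w_k(z)}\int_{S_n}|g(\zeta)|\frac{|P(z-\zeta)|}{\pi|z-\zeta|}\dd\sigma(\zeta)
\le AI_n\|g\|_n,\qquad n\ge m.
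\end{equation}
It remains to bound the factor $E(u)$, where $u=\lambda(\zeta)(z-\zeta)$. We do
so with Lemma \ref{newman}.
\begin{itemize}
\item If $\zeta\in S_m$, then $|\im u|\le H_m\max_{n\le m}\lambda_n$. Hence
$|E(u)|\le C$, with $C$ independent of $z$ and $\zeta$.
\item If $\zeta\in S_n\setminus S_{n-1}$ with $n>m$, then $\zeta\notin S_{k+1}$.
By Lemma \ref{separation}, $|\re u|\ge r\lambda_n$ or $\im u\le-r\lambda_n$. As
$r\lambda_n\ge\pi$, we get $|E(u)|\le2/(r\lambda_n)$.
\end{itemize}
Let $f^*(z)$ be the right-hand side of \eqref{formula} with the integrand
replaced by its modulus. These two bounds and \eqref{withoutE} yield
\[
\|f^*\|_k\le CAI_m\|g\|_m+\sum_{n>m}\frac{2AI_n\|g\|_n}{r\lambda_n}
\le CAI_m\|g\|_m+\frac{2A}{r}<\infty.
\]
Thus $f$ is well defined and measurable, and $\|f\|_k<\infty$.

By \eqref{pompeiu}, the kernel $K_\tau(z)=P(z)E(\tau z)/(\pi z)$ satisfies
$\dbar K_\tau=\delta$ for every $\tau\in\R$. Let $\varphi\in\mathcal{D}(X)$. Its
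support lies in some $S_k$, where $f^*$ is bounded. Hence Fubini's theorem
applies, and
\[
-\int_X f\,\dbar\varphi\dd\sigma
=\int_X g(\zeta)\Bigl(-\int_X K_{\lambda(\zeta)}(z-\zeta)\,\dbar\varphi(z)
\dd\sigma(z)\Bigr)\dd\sigma(\zeta)
=\int_X g\varphi\dd\sigma.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(iii)\implies(i)$. Combine Theorem \ref{solution} with Lemma \ref{regularity}.

\smallskip
$(i)\implies(iv)$. We correct a cut-off function in the standard way. Let
$\chi\in\mathcal{D}(X\cap B(0,1))$ be equal to $1$ near $0$. Then
$(\dbar\chi)/\sin z$ lies in $\mathcal{D}(X)\subseteq\KW(X)$, so it equals
$\dbar v$ for some $v\in\KW(X)$. The function $f=\chi-v\sin z$ is holomorphic
and $f(0)=1$. It belongs to $\KW(X)$ because $\sin z$ and its derivatives are
bounded on horizontal strips.

\smallskip
$(iv)\implies(iii)$. Call $\mu>0$ admissible if $w_N(t)=O(e^{\mu t})$ for every
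$N$. Condition $(\alpha)$ reads $w_N(t)\le w_M(t/2)+\log A$, so $\mu/2$ is
admissible whenever $\mu$ is. By \eqref{growth}, it is thus enough to find one
admissible number. Choose $h>0$ with $\overline{T_h}\subseteq S_1$ and put
$\mu=\pi/(2h)$.

Let $f\in\UW(X)$ be non-zero. As $X$ is connected, $f(x_0)\ne0$ for some
$x_0\in\R$. Given $N$ and $t>|x_0|$, put $s=w_N(t)/\cosh(\mu t)$ and consider
$f(z)e^{s\cosh(\mu z)}$ on the rectangle $|x|\le t$, $|y|\le h$. The real part
of the exponent is $s\cosh(\mu x)\cos(\mu y)$. It vanishes on the horizontal
sides and is at most $w_N(t)$ on the vertical ones. So the function is bounded
by $\|f\|_N$ on all four sides, and the maximum principle gives
$|f(x_0)|e^{s}\le\|f\|_N$. In other words,
\[
w_N(t)\le\cosh(\mu t)\,\log\frac{\|f\|_N}{|f(x_0)|},\qquad t>|x_0|.
\]
Hence $\mu$ is admissible.

\smallskip
$(i)\iff(ii)$. The space $\KW(X)$ is invariant under differentiation and complex
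conjugation, and $\Delta=4\dbar\partial$, where
$\partial=\frac12(\partial_x-i\partial_y)$. If $\Delta$ is surjective, so is
its left factor $\dbar$. Conversely, as noted in \cite{DVV}, if $\dbar$ is
surjective, then so is $\partial$ by conjugation, and hence so is $\Delta$.
\end{proof}

For the whole plane, only the function $P$ has to be changed.

\begin{proof}[Proof of Remark \ref{plane}]
Let $X=\C$ and $S_n=\overline{T_n}$ for $n\ge1$, so that $H_n=2n$. Lemma
\ref{separation} holds with $r=1$. The only other use of $F$ and $G$ was in the
choice of $P$. All the proofs above therefore apply as they stand, provided
that $(\epsilon)_0$ yields an entire function $P$ with $P(0)=1$ that satisfies
\eqref{In}.

By \eqref{growth}, $\log(j+1+w_N(j+1))=o(j)$ as $j\to\infty$, for each $N$. If
$N(j)$ tends to infinity slowly enough, the positive integers
\[
k_j=\bigl\lceil\log\bigl(j+1+w_{N(j)}(j+1)\bigr)\bigr\rceil
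\]
therefore satisfy $k_j=o(j)$. Put
\[
\Phi(z)=\sum_{j=1}^\infty\Bigl(\frac{ez}{j}\Bigr)^{2k_j},\qquad P=e^{-\Phi}.
\]
Fix $h>0$ and let $|y|\le h$. There are two kinds of terms.

If $|x|<2hk_j$, the $j$th term has modulus at most $b_j=(3ehk_j/j)^{2k_j}$. For
large $j$ we have $b_j\le e^{-2k_j}\le j^{-2}$, so $b=\sum_jb_j$ is finite. When
$|z|\le h$, all terms are of this kind. As $h$ is arbitrary, $\Phi$ is entire,
and clearly $P(0)=1$.

If $|x|\ge2hk_j$, then $z^{2k_j}=x^{2k_j}(1+iy/x)^{2k_j}$ has an argument in
$[-1,1]$. The real part of the $j$th term is then at least
$\frac12(e|x|/j)^{2k_j}>0$.

Now fix $n$. For large $|x|$, the index $j=\lfloor|x|\rfloor$ is of the second
kind and $N(j)\ge n$. Hence
\[
\re\Phi(z)\ge\tfrac12e^{2k_j}-b\ge e^{k_j}-b\ge|x|+w_n(z)-b.
\]
Thus $e^{w_n(z)}P(z)=O(e^{-|x|})$ on $T_h$, and $h=2n$ gives \eqref{In}.
\end{proof}

\end{document}
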